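# Stability of periodic homogenization under nonnegative perturbations: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Braides, Dal Maso and Le Bris (arXiv:2411.07756) states that a potential $W\ge0$ with zero average on tubes in a dense set of directions does not change the homogenized limit of a periodic action functional. Their tubes pass through the origin, and we show that with this hypothesis the statement is false in every dimension $d\ge2$. The hypothesis guarantees the conclusion at a curve if and only if that curve is radial. We prove the radial case, and the full conclusion under a corrected tube hypothesis, by one short averaging argument. A shorter argument shows that zero mean on large balls suffices in every dimension. This contains their one-dimensional theorem.

## 1. Setting and results

Let $V:\mathbb R^d\to\mathbb R$ be continuous and $\mathbb Z^d$-periodic, with modulus of continuity $\omega$. Adding a constant, we assume $V\ge0$. Let $W:\mathbb R^d\to[0,\infty)$ be a Borel function. For a compact interval $I$ and $u\in H^1(I;\mathbb R^d)$, put

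$$
F_\varepsilon(u;I)=\int_I\big(|u'|^2+V(u/\varepsilon)\big)\,dt,\qquad
G_\varepsilon(u;I)=F_\varepsilon(u;I)+\int_I W(u/\varepsilon)\,dt .
$$

We omit $I$ when $I=[0,1]$. On sequences of bounded energy, weak $H^1$ convergence, $L^2$ convergence and uniform convergence coincide. We use uniform convergence.

The only homogenization result we use is the classical one for $W=0$.

**Periodic homogenization** [2, Theorem 15.3]. *The functionals $F_\varepsilon$ $\Gamma$-converge to $F(u)=\int_0^1f(u')\,dt$, where $f$ is finite and convex, and*

$$
f(\xi)=\lim_{T\to\infty}\frac{m_T(\xi)}T,\qquad
m_T(\xi)=\min_{v\in H^1_0((0,T);\mathbb R^d)}\int_0^T\big(|\xi+v'|^2+V(s\xi+v)\big)\,ds. \tag{1}
$$

Let $G^-$ and $G^+$ be the lower and upper $\Gamma$-limits of $G_\varepsilon$. Since $W\ge0$, we have $F\le G^-\le G^+$. We say that **stability holds at $u$** if $G^+(u)=F(u)$. Stability at every $u$ means that $G_\varepsilon$ and $F_\varepsilon$ have the same $\Gamma$-limit.

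### Previous results

For the associated Hamilton–Jacobi equations, Lions and Souganidis proved stability for certain nonnegative perturbations in unpublished work reported in [1]. Achdou and Le Bris [5] showed that negative localized perturbations can change the limit.

The most general statement I know is the main theorem of [1]. Write $S^r_\xi=\mathbb R\xi+B_r$ and consider two hypotheses.

- **(Int)** For some $p>d/2$, $\ \sup_y\int_{B_1(y)}W^p\,dx<\infty$.
- **(Tube)** For all $\xi$ in a dense set $\Xi\subset\mathbb R^d\setminus\{0\}$ and all $r>0$, $\ \lim_{R\to\infty}\frac1R\int_{B_R\cap S^r_\xi}W\,dx=0$.

Theorem 3.3 of [1] asserts that, for $d\ge2$, these imply stability at every $u$. Theorem 2.4 of [1] proves stability for $d=1$, by a separate argument, when $\frac1R\int_{-R}^RW\to0$. The sequel [4] treats viscous equations with perturbations vanishing at infinity.

I know of no other proof of Theorem 3.3 and of no correction to it. All references to [1] are to the arXiv text. I have not been able to compare it with the body of the journal version.

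### New results

**Theorem 3.3 of [1] cannot be proved as stated, because it is false.** We prove it at exactly those curves where its hypotheses suffice, and we prove its full conclusion under a corrected hypothesis.

Call a segment $[a,b]\subset\mathbb R^d$, with $a\ne b$, **clear** if

$$
\lim_{R\to\infty}\frac1R\int_{[Ra,Rb]+B_r}W\,dx=0\qquad\text{for every }r>0.
$$

Hypothesis (Tube) says precisely that the segments contained in the lines $\mathbb R\xi$, $\xi\in\Xi$, are clear. The proof in [1] tacitly uses that all segments *parallel* to these lines are clear (see Section 5). We need only the following weaker property.

- **(Seg)** The pairs $(a,b)$ for which $[a,b]$ is clear are dense in $\mathbb R^d\times\mathbb R^d$.

Call a curve $u$ **radial** if $u/|u|$ is constant on every interval on which $u$ does not vanish.

**Theorem A.** *Let $d\ge2$ and assume* (Int).

1. *Under* (Seg), *stability holds at every $u\in H^1([0,1];\mathbb R^d)$.*
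2. *Under* (Tube), *stability holds at every radial $u\in H^1([0,1];\mathbb R^d)$.*

*In both cases there is a recovery sequence with the same endpoints as $u$.*

**Theorem B.** *For each $d\ge2$ there is a Lipschitz function $W:\mathbb R^d\to[0,1]$ satisfying* (Int) *and* (Tube) *such that, for every $V$ and every non-radial $u$, we have $G^-(u)>F(u)$.*

**Theorem C.** *Let $d\ge1$ and assume only*

- **(Mean)** $\ \lim_{R\to\infty}R^{-d}\int_{B_R}W\,dx=0$.

*Then stability holds at every $u$.*

For $d=1$, Theorem C is exactly [1, Theorem 2.4]. Condition (Mean) is the one used for elliptic problems in [3].

## 2. Proof of Theorem A

Let $W_\rho(x)$ be the average of $W$ over $B_\rho(x)$. Since $p>d/2\ge1$, Hölder's inequality and (Int) give a constant $K$ such that

$$
W_\rho(x)\le K\rho^{-d/p}\qquad(x\in\mathbb R^d,\ 0<\rho\le1). \tag{2}
$$

The first lemma lets us replace $W$ by its local average along any curve.

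**Lemma 1.** *Let $0<\eta\le1$, $L\ge2$ and $w\in H^1([0,L];\mathbb R^d)$. There is an $H^1$ curve $\tilde w$ with the same endpoints as $w$ such that $|\tilde w-w|\le\eta$ and*

$$
G_1(\tilde w;[0,L])\le F_1(w;[0,L])+L\,\omega(\eta)+\int_0^LW_\eta(w(s))\,ds+C_\eta ,
$$

*where $C_\eta$ does not depend on $w$ or $L$.*

*Proof.* Fix $\alpha$ with $\frac12<\alpha<\frac pd$, and set

$$
\varphi(s)=\min\{s,\,L-s,\,1\}^\alpha,\qquad w_z=w+\varphi z\quad(z\in B_\eta).
$$

We average the three terms of $G_1(w_z;[0,L])$ over $z\in B_\eta$.

In the kinetic term, the cross term $2\varphi'\,w'\cdot z$ has average zero. The average increase is therefore at most $\int_0^L|\varphi'|^2=2\alpha^2/(2\alpha-1)$.

The term containing $V$ increases by at most $L\omega(\eta)$.

By Tonelli's theorem, the term containing $W$ has average $\int_0^LW_{\eta\varphi(s)}(w(s))\,ds$. On $[1,L-1]$ we have $\varphi=1$. By (2), the two remaining intervals contribute at most $2K\eta^{-d/p}\int_0^1s^{-\alpha d/p}\,ds$, which is finite.

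Take $\tilde w=w_z$ for a $z$ at which the energy does not exceed its average. ∎

To keep track of endpoints, define

$$
P(u;I)=\inf\Big\{\limsup_{\varepsilon\to0}G_\varepsilon(u_\varepsilon;I):\ u_\varepsilon\to u\text{ uniformly},\ u_\varepsilon=u\text{ on }\partial I\Big\}.
$$

Concatenating curves shows that $P$ is subadditive over finite partitions of $I$. The usual diagonal argument shows that the infimum is attained, and that

$$
P(u;I)\le\liminf_nP(u_n;I)\quad\text{if }u_n\to u\text{ uniformly and }u_n=u\text{ on }\partial I. \tag{3}
$$

It suffices to prove $P(u;[0,1])\le F(u)$ for the curves in Theorem A.

**Lemma 2.** *Let $u$ be affine on $I$ with slope $\xi$.*

*(i) We have $P(u;I)\le|I|(|\xi|^2+C_0)$, where $C_0=\max V+\omega(1)+K$.*

*(ii) If $u(I)$ is a clear segment, then $P(u;I)\le|I|f(\xi)$.*

*Proof.* We may take $I=[0,\tau]$. Put $L=\tau/\varepsilon$ and $\ell(s)=u(\varepsilon s)/\varepsilon$ for $s\in[0,L]$.

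Suppose that $w$ has the same endpoints as $\ell$ and that $|w-\ell|$ is bounded independently of $\varepsilon$. With $\tilde w$ from Lemma 1, the curves $u_\varepsilon(t)=\varepsilon\tilde w(t/\varepsilon)$ are admissible for $P(u;I)$, and

$$
G_\varepsilon(u_\varepsilon;I)=\varepsilon\,G_1(\tilde w;[0,L]).
$$

Taking $w=\ell$ and $\eta=1$ proves (i).

For (ii), fix $T>0$ and a minimizer $v$ in (1). Let

$$
N=\Big\lfloor\frac{L-1}{T+1}\Big\rfloor,\qquad s_i=1+i(T+1)\quad(0\le i<N).
$$

On each block $[s_i,s_i+T]$ set

$$
w(s)=\lfloor\ell(s_i)\rfloor+(s-s_i)\xi+v(s-s_i),
$$

with integer parts taken componentwise. Set $w=\ell$ at $0$ and $L$, and interpolate affinely on the remaining gaps.

By periodicity, each block has energy $m_T(\xi)$. Each gap has length at least $1$, and $w-\ell\in(-1,0]^d$ at both of its ends. Thus $|w'|\le|\xi|+\sqrt d$ on the gaps, and

$$
F_1(w;[0,L])\le N\,m_T(\xi)+(L-NT)\,C_\xi,\qquad C_\xi=(|\xi|+\sqrt d)^2+\max V. \tag{4}
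$$

Moreover $|w-\ell|\le r-1$, where $r=1+\sqrt d+\|v\|_\infty$ is independent of $\varepsilon$. Hence $B_\eta(w(s))\subset B_r(\ell(s))$. The line $\ell$ spends time at most $2r/|\xi|$ within distance $r$ of any given point. Since $u(I)$ is clear, Tonelli's theorem gives

$$
\varepsilon\int_0^LW_\eta(w(s))\,ds\le\frac{2r}{|\xi|\,|B_\eta|}\;\varepsilon\int_{\varepsilon^{-1}u(I)+B_r}W\,dx\longrightarrow0. \tag{5}
$$

As $\varepsilon\to0$ we have $N/L\to1/(T+1)$. So Lemma 1, (4) and (5) yield

$$
P(u;I)\le\tau\Big(\frac{m_T(\xi)+C_\xi}{T+1}+\omega(\eta)\Big).
$$

Let $\eta\to0$ and $T\to\infty$. ∎

**Proof of Theorem A.** Let $\mathcal C$ be the closure of the set of pairs $(a,b)$ for which $[a,b]$ is clear.

We first extend Lemma 2(ii) to every affine $u$ on $I=[t_0,t_1]$ with $(u(t_0),u(t_1))\in\mathcal C$. Choose clear segments $[a_n,b_n]$ with $|a_n-u(t_0)|\le1/n$ and $|b_n-u(t_1)|\le1/n$. For large $n$, let $u_n$ be the polygon through $u(t_0),a_n,b_n,u(t_1)$ at the times $t_0,\ t_0+\frac1n,\ t_1-\frac1n,\ t_1$. Its two end pieces have speed at most $1$, and its middle slope $\xi_n$ tends to the slope $\xi$ of $u$. By (3), subadditivity, Lemma 2 and the continuity of $f$,

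$$
P(u;I)\le\lim_n\Big(\tfrac2n(1+C_0)+\big(|I|-\tfrac2n\big)f(\xi_n)\Big)=|I|f(\xi). \tag{6}
$$

Now let $u$ be as in the theorem. There are arbitrarily fine partitions $(t_j)$ of $[0,1]$ with $(u(t_{j-1}),u(t_j))\in\mathcal C$ for all $j$:

- Under (Seg), every partition has this property.
- Under (Tube), $\mathcal C$ contains every linearly dependent pair, because $\Xi$ is dense. Take any partition and, in each subinterval containing a zero of $u$, add one such zero. Since $u$ is radial, its values at consecutive partition points are then linearly dependent.

Let $u_n$ be the piecewise affine interpolants of $u$ on such partitions, with mesh tending to $0$. Subadditivity, (6) and Jensen's inequality give

$$
P(u_n;[0,1])\le F(u_n)\le F(u).
$$

Since $u_n\to u$ uniformly with the same endpoints, (3) completes the proof. ∎

## 3. Proof of Theorem B

We make $W$ equal to $1$ outside thin neighbourhoods of countably many rays. A non-radial curve sweeps out a positive angle, and these neighbourhoods cover only a vanishing part of that angle.

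**Construction.** Let $\{\theta_k:k\ge1\}$ be a dense subset of the unit sphere that is invariant under $\theta\mapsto-\theta$. Define

$$
g_k(x)=\big|x-|x|\theta_k\big|-2^{-k}\sqrt{1+|x|},\qquad
W=\min\Big\{1,\ \inf_k\,(1+g_k)^+\Big\}.
$$

Each $g_k$ is $3$-Lipschitz, and hence so is $W$. Since $0\le W\le1$, (Int) holds.

If $x=t\theta_k+z$ with $t\ge0$ and $|z|<r$, then $\big|x-|x|\theta_k\big|\le2r$. So $W(x)=0$ once $|x|$ is large enough, depending on $k$ and $r$. The same applies to $-\theta_k$. Thus $W$ vanishes on $S^r_{\theta_k}$ outside a bounded set, and (Tube) holds with $\Xi=\{\lambda\theta_k:\lambda>0,\ k\ge1\}$.

If $W(x)<1$, then $g_k(x)<0$ for some $k$. Therefore

$$
|x|\ge1\ \text{ and }\ W(x)<1\quad\Longrightarrow\quad
\Big|\frac x{|x|}-\theta_k\Big|<2^{-k}\sqrt{2/|x|}\ \text{ for some }k. \tag{7}
$$

**Lower bound.** Let $u$ be non-radial. There are an interval $J=[t_1,t_2]$, a number $m>0$ and a unit vector $e$ such that $|u|\ge2m$ on $J$ and

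$$
\sigma:=e\cdot\Big(\frac{u(t_2)}{|u(t_2)|}-\frac{u(t_1)}{|u(t_1)|}\Big)>0.
$$

Suppose that, along some sequence $\varepsilon\to0$, we have $u_\varepsilon\to u$ uniformly and $G_\varepsilon(u_\varepsilon)\to g<\infty$. For small $\varepsilon$ we have $|u_\varepsilon|\ge m\ge\varepsilon$ on $J$. The function $h_\varepsilon=e\cdot u_\varepsilon/|u_\varepsilon|$ is then absolutely continuous on $J$, and

$$
|h_\varepsilon'|\le|u_\varepsilon'|/m,\qquad h_\varepsilon(t_2)-h_\varepsilon(t_1)\to\sigma .
$$

Put

$$
E_\varepsilon=\bigcup_k\Big\{y\in\mathbb R:\ |y-e\cdot\theta_k|<2^{-k}\sqrt{2\varepsilon/m}\Big\},\qquad
A_\varepsilon=\{t\in J:\ h_\varepsilon(t)\notin E_\varepsilon\}.
$$

Then $|E_\varepsilon|\le2\sqrt{2\varepsilon/m}\to0$. The change of variables formula for absolutely continuous functions and the Cauchy–Schwarz inequality give

$$
\sigma-o(1)\le\int_{h_\varepsilon(t_1)}^{h_\varepsilon(t_2)}\mathbf 1_{\mathbb R\setminus E_\varepsilon}(y)\,dy
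=\int_{A_\varepsilon}h_\varepsilon'\,dt
\le\frac1m\,|A_\varepsilon|^{1/2}\,\|u_\varepsilon'\|_{L^2}. \tag{8}
$$

By (7), $W(u_\varepsilon/\varepsilon)=1$ on $A_\varepsilon$, so $|A_\varepsilon|\le G_\varepsilon(u_\varepsilon)-F_\varepsilon(u_\varepsilon)$. We also have $\|u_\varepsilon'\|_{L^2}^2\le G_\varepsilon(u_\varepsilon)$ and $\liminf F_\varepsilon(u_\varepsilon)\ge F(u)$. Passing to the limit in (8) gives

$$
m^2\sigma^2\le g\,\big(g-F(u)\big).
$$

Since the sequence was arbitrary,

$$
G^-(u)\ge F(u)+\min\Big\{1,\ \frac{m^2\sigma^2}{F(u)+1}\Big\}>F(u).\qquad∎
$$

In particular, [1, Theorem 3.3] already fails for $V=0$ and $u(t)=e_1+te_2$.

## 4. Proof of Theorem C

Take $u_\varepsilon\to u$ uniformly with $F_\varepsilon(u_\varepsilon)\to F(u)$, and choose $M$ with $|u_\varepsilon|\le M$ for small $\varepsilon$. Fix $0<\eta<\frac12$ and consider the set of translations

$$
Z_\varepsilon=\{z\in B_\eta:\ \operatorname{dist}(z/\varepsilon,\mathbb Z^d)<\eta\}.
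$$

For $z\in Z_\varepsilon$, periodicity gives $F_\varepsilon(u_\varepsilon+z)\le F_\varepsilon(u_\varepsilon)+\omega(\eta)$. The periodic set $\mathbb Z^d+B_\eta$ has density $|B_\eta|$, so $|Z_\varepsilon|\to|B_\eta|^2>0$. By Tonelli's theorem and (Mean),

$$
\int_{Z_\varepsilon}\int_0^1W\Big(\frac{u_\varepsilon(t)+z}\varepsilon\Big)\,dt\,dz\le\varepsilon^d\int_{B_{(M+1)/\varepsilon}}W\,dx\longrightarrow0 .
$$

Hence there are $z_\varepsilon\in Z_\varepsilon$ with $\limsup G_\varepsilon(u_\varepsilon+z_\varepsilon)\le F(u)+\omega(\eta)$. Since $|z_\varepsilon|<\eta$, a diagonal argument with $\eta\to0$ gives $G^+(u)\le F(u)$. ∎

## 5. Comparison with the original paper

**What is simpler.** The proof in [1] builds piecewise affine almost-correctors using recurrence on the torus. It displaces each affine piece separately inside its own cylinder and reconnects the pieces using two lemmas in polar coordinates. It then reparametrizes time and counts the overlaps of the cylinders.

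Here the whole curve is displaced by one vector, through the formula $w+\varphi z$. This works for any $H^1$ curve and needs no reconnection or change of time. Rounding to the lattice replaces recurrence. Under (Mean), no correctors are constructed at all.

Two ingredients come from [1]: choosing a small displacement by averaging, and the profile $s^\alpha$ with $\frac12<\alpha<\frac pd$. Patching translated minimizers of (1) is standard [2]. No result of [1] is used.

**Where the original proof breaks.** After treating $u(t)=t\xi$, it treats $u(t)=q+t\xi$ by translating the recovery sequence by $\varepsilon\lfloor q/\varepsilon\rfloor$ and repeating the argument. But $W$ is then evaluated in the tube $\lfloor q/\varepsilon\rfloor+S^r_\xi$. If $q\notin\mathbb R\xi$, this tube lies at distance of order $1/\varepsilon$ from $S^r_\xi$, and (Tube) does not control it. The estimate needed at that step is that $[q,q+\xi]$ is clear.

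Example 3.4 of [1] is itself a counterexample. There $\{W<1\}$ is a union of planar parabolic regions with summable angular widths, and the angular width of each region outside $B_R$ tends to $0$ as $R\to\infty$. So the set of directions of $\{W<1\}\setminus B_R$ has length tending to $0$. The lower bound of Section 3 applies, with $E_\varepsilon$ the image of this set under $\theta\mapsto e\cdot\theta$ for $R=m/\varepsilon$.

**The uniform tube condition.** Another natural correction is to require the limit in (Tube) to be uniform over all translates of $B_R\cap S^r_\xi$. This implies (Seg), so Theorem A applies. Even for a single direction it implies (Mean), because $B_R$ is covered by $O(R^{d-1})$ translates of $B_{2R}\cap S^1_\xi$. Section 4 alone therefore proves that version of the theorem, without (Int) and without a dense set of directions.

**Perturbations with positive mean.** For $d\ge3$, Theorem A(1) is not a consequence of Theorem C. In the definition of $g_k$, replace $\big|x-|x|\theta_k\big|$ by $\operatorname{dist}(x,\Pi_k)$, where $\Pi_k$ runs through the two-dimensional subspaces spanned by rational vectors. Then $W$ vanishes on each $\Pi_k+B_r$ outside a bounded set. Every segment with rational endpoints is thus clear, and (Seg) holds. Yet $|\{W<1\}\cap B_R|=O(R^{d-1/2})$, so $W$ has mean $1$.
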